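\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\emptyset}{\varnothing}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\vec F}
\newcommand{\vH}{\vec H}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the polynomial Deuber theorem]{A short proof of the polynomial and multidimensional Deuber theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergelson, Johnson and Moreira proved that central sets in commutative semigroups and in abelian groups contain linear and polynomial generalizations of Deuber's $(m,p,c)$-sets. Their proof depends on the Hales--Jewett theorem and on its polynomial extension. We give a two-page proof that assumes no Ramsey theorem and uses only the basic algebra of ultrafilters. The polynomials are well-ordered in such a way that they can be treated one at a time, each by the argument that treats a linear map.

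We also deduce a polynomial version, in $\Z^n$, of the second half of Deuber's theorem.
\end{abstract}
\maketitle

\section{Introduction}

Our aim is to give a short and self-contained proof of the main theorem of Bergelson, Johnson and Moreira \cite[Theorem 3.5]{BJM}. We first recall the classical results that it extends.

Rado \cite{Rado} characterized the homogeneous linear systems that have a monochromatic solution for every finite coloring of $\N$. His theorem includes those of Schur, van der Waerden and Brauer. Deuber \cite{Deuber} showed that all such systems are governed by one family of configurations. For $m,p,c\in\N$, the \textbf{$(m,p,c)$-set} generated by $s_0,\dots,s_m$ consists of the numbers
\[
i_0s_0+\dots+i_{j-1}s_{j-1}+cs_j,\qquad 0\le j\le m,\quad |i_0|,\dots,|i_{j-1}|\le p .
\]

\begin{theorem}[Deuber]\label{thm_deuber}
Let $m,p,c,\ell\in\N$.
\begin{enumerate}
\item Every $\ell$-coloring of $\N$ admits a monochromatic $(m,p,c)$-set.
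\item There are $M,P,C\in\N$ such that every $\ell$-coloring of an $(M,P,C)$-set in $\N$ admits a monochromatic $(m,p,c)$-set.
\end{enumerate}
\end{theorem}

Furstenberg \cite{Furstenberg} strengthened part (1) by finding $(m,p,c)$-sets in every central set. In \cite{BJM}, $\N$ is replaced by a commutative semigroup, and the linear forms by homomorphisms or, in a group, by polynomial maps. The general statement is Theorem \ref{thm_main} below. The following special case is representative.

\begin{theorem}[{\cite[Theorem 1.8]{BJM}}]\label{thm_intro}
Let $c$ be a nonzero integer. For $j=1,\dots,m$, let $F_j$ be a finite set of polynomial maps $(\Z^n)^j\to\Z^n$ vanishing at $0$. For every finite coloring of $\Z^n$ there are nonzero $s_0,\dots,s_m\in\Z^n$ such that the vectors
\[
cs_0\quad\text{and}\quad f(s_0,\dots,s_{j-1})+cs_j\qquad(1\le j\le m,\ f\in F_j)
\]
all have the same color.
\end{theorem}

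The proof in \cite{BJM} starts from the IP polynomial van der Waerden theorem, quoted as a consequence of the polynomial Hales--Jewett theorem \cite{BL99}. That result is made finitary, transferred to piecewise syndetic sets, and upgraded to a polynomial central sets theorem (see \cite{McC} for a forerunner and \cite{GLP} for a strengthening). The last of these is then iterated along sub-IP-sets. The semigroup case needs a separate appeal to the Hales--Jewett theorem.

Much of the difficulty lies in the quoted result. Its standard proofs, whether dynamical \cite{BL96,BL99}, combinatorial \cite{Walters} or based on ultrafilters \cite{Hindman,JR}, combine an outer induction on finite systems of polynomials (PET induction \cite{PET}) with an inner color focusing induction. An approach over $\Z$ through partial semigroups of symbolic polynomials is proposed in \cite{JT}.

We assume none of these results. Given a minimal idempotent ultrafilter $p$, we construct one idempotent ultrafilter on pairs $(y,x)$ that is sent to $p$ by all of the maps $(y,x)\mapsto x+f(y)$. The conditions are imposed one $f$ at a time, using two observations.
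\begin{itemize}
\item Suppose that the maps treated so far form a set invariant under the shifts $f\mapsto f(y+\cdot)-f(y)$. Then the ultrafilters that satisfy the conditions form a compact semigroup, and the minimality of $p$ lets us add any homomorphism to the set.
\item The substitution $x\mapsto x+g(y)$ turns the next polynomial $g$ into the homomorphism $0$, and each earlier $f$ into $f-g$. If the polynomials are ordered lexicographically, then whether $f$ precedes $g$ depends only on $g$ and the leading term of $f-g$. Shifts preserve leading terms, so the set of these differences is shift invariant.
\end{itemize}
No weights of systems, color focusing, piecewise syndetic sets or sub-IP-sets are needed, and the same lemma handles semigroups and groups.

Several ingredients are borrowed. The comparison of idempotents at the end of Lemma \ref{lem_step} comes from the ultrafilter proofs of the van der Waerden and Hales--Jewett theorems \cite{BFHK,Blass,BBH,Koppelberg}. Di Nasso \cite{DiNasso} proves van der Waerden's theorem by an induction on ultrafilters on pairs that have equal images under the maps $x+iy$. Subtracting a polynomial and keeping track of leading terms is the basic move of PET induction. The invariance condition is taken from \cite{BJM}, and the row by row construction from \cite{Furstenberg,BJM}. What appears to be new is the well-ordering of Lemma \ref{lem_order}, and its use to reduce the polynomial theorem to the linear step.

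Section \ref{sec_prelim} collects the background and Section \ref{sec_statements} states the results. The main theorem is proved in Section \ref{sec_proof}. In Section \ref{sec_finite} we apply it to extend part (2) of Theorem \ref{thm_deuber} to polynomial configurations in $\Z^n$, a case left open at the end of \cite[Section 5]{BJM}.

\section{Preliminaries}\label{sec_prelim}

\subsection{Ultrafilters and central sets}
The facts in this subsection can be found in Chapters 2--5 of \cite{HS}. The ultrafilters on a set $X$ form a compact Hausdorff space $\beta X\supset X$. A map $\phi:X\to Y$ extends to a continuous map $\beta X\to\beta Y$, again written $\phi$, given by $B\in\phi(u)\iff\phi^{-1}(B)\in u$. This extension respects composition, and its image consists of the ultrafilters that contain $\phi(X)$.

If $X$ is a commutative semigroup, then
\[
u+v=\lim_{x\to u}\ \lim_{x'\to v}\,(x+x')
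\]
defines an associative operation on $\beta X$, which is usually not commutative. The maps $u\mapsto u+v$ for $v\in\beta X$, and $v\mapsto x+v$ for $x\in X$, are continuous. Homomorphisms extend to homomorphisms. We use \textbf{Ellis's lemma}: every nonempty closed subsemigroup of $\beta X$ contains an idempotent.

An idempotent $p$ is \textbf{minimal} if $p$ is the only idempotent $v$ with $v+p=p+v=v$. This is equivalent to membership in a minimal left ideal, and to membership in a minimal right ideal. (So it does not matter that \cite{BJM} writes sums of ultrafilters in the opposite order.) Every left ideal of $\beta X$ contains a minimal idempotent. A set is \textbf{central} if it belongs to a minimal idempotent. Thus every finite partition of a central set, and in particular of $X$, has a central cell.

If $E$ belongs to an idempotent $r$, then $E$ contains an \textbf{IP-set}, that is, all finite sums of some sequence $w_1,w_2,\dots$. In the usual Galvin--Glazer construction, $w_k$ may be chosen freely from a member of $r$ that depends on the earlier terms. In particular, the terms can be taken distinct if $r$ is not principal.

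\subsection{Polynomial maps}
Let $H,G$ be abelian groups. A map $f:H\to G$ has \textbf{degree at most $0$} if it is constant. It has \textbf{degree at most $d$} if $f(y+\cdot)-f$ has degree at most $d-1$ for every $y\in H$. Let $\PP_d=\PP_d(H,G)$ be the group of maps of degree at most $d$ with $f(0)=0$, and let $\PP(H,G)=\bigcup_d\PP_d$. Note that $\PP_0=\{0\}$. Writing $f_y=f(y+\cdot)-f(y)$, we have
\begin{equation}\label{eq_shift}
f\in\PP_{k+1}\quad\Longrightarrow\quad f_y-f\in\PP_k .
\end{equation}

\begin{definition}[{\cite[Definition 4.5]{BJM}}]
Let $H,G$ be commutative semigroups. A set $S$ of maps $H\to G$ is \textbf{licit} if for all $f\in S$ and $y\in H$ there is $f_y\in S$ such that $f(y+y')=f(y)+f_y(y')$ for all $y'\in H$.
\end{definition}

Every subset of $\Hom(H,G)$, the set of semigroup homomorphisms $H\to G$, is licit: take $f_y=f$. By \eqref{eq_shift}, each $\PP_d$ is licit.

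\section{Formulation of the results}\label{sec_statements}

\begin{definition}[{\cite[Definition 3.1]{BJM}}]
A \textbf{shape} in a commutative semigroup $G$ is a triple $(m,\F,c)$. Here $m\in\N$, $c$ is an endomorphism of $G$, and $\F=(F_1,\dots,F_m)$, where $F_j$ is a finite set of maps $G^j\to G$. For ${\bf s}=(s_0,\dots,s_m)\in G^{m+1}$ put
\[
D(m,\F,c;{\bf s})=\{c(s_0)\}\cup\{f(s_0,\dots,s_{j-1})+c(s_j):1\le j\le m,\ f\in F_j\}.
\]
We call this an \textbf{$(m,\F,c)$-set} if no $s_j$ is an identity element of $G$.
\end{definition}

Here is the main theorem. It contains Theorem 3.5 and Corollary 3.7 of \cite{BJM}, hence Theorem \ref{thm_intro}, and it includes the IP-set of generators obtained in \cite[Section 4]{BJM}. The semigroup need not be countable.

\begin{theorem}\label{thm_main}
Let $G$ be a commutative semigroup, let $A\subset G$ be central, and let $(m,\F,c)$ be a shape in $G$ such that either
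\begin{enumerate}
\item $c$ is the identity and $F_j\subset\Hom(G^j,G)$ for all $j$; or
\item $G$ is a group, $c(G)$ has finite index in $G$, and $F_j\subset\PP(G^j,G)$ for all $j$.
\end{enumerate}
Then $\{{\bf s}\in G^{m+1}:D(m,\F,c;{\bf s})\subset A\}$ belongs to an idempotent ultrafilter, and so contains an IP-set. If $G$ is not a finite group, then $A$ contains an $(m,\F,c)$-set.
\end{theorem}

Finite groups must be excluded from the last sentence, and are tacitly excluded in \cite{BJM}, because $\{0\}$ is central in a finite group.

We obtain Theorem \ref{thm_main} by applying the next result $m$ times. For a map $f:H\to G$, define maps on $H\times G$ by
\[
\pi(y,x)=y,\qquad e_f(y,x)=x+f(y).
\]

\begin{theorem}\label{thm_lift}
Let $H,G$ be commutative semigroups, let $q\in\beta H$ be an idempotent, and let $p\in\beta G$ be a minimal idempotent. Let $\Gamma=\Hom(H,G)$ or, if $H$ and $G$ are groups, let $\Gamma=\PP_d(H,G)$ for some $d\in\N$. Then there is an idempotent $r\in\beta(H\times G)$ such that
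\[
\pi(r)=q\qquad\text{and}\qquad e_f(r)=p\quad\text{for all }f\in\Gamma .
\]
\end{theorem}

Our last result extends part (2) of Theorem \ref{thm_deuber}. For homomorphisms and scalar $c$ it is \cite[Theorem 1.7(2)]{BJM}.

\begin{theorem}\label{thm_finite}
Let $(m,\F,c)$ be a shape in $G=\Z^n$ satisfying condition (2) of Theorem \ref{thm_main}, and let $\ell\in\N$. There is a shape $(M,\vH,C)$ in $G$, with $H_i\subset\PP(G^i,G)$ and with $C$ multiplication by a positive integer, such that every $\ell$-coloring of any $(M,\vH,C)$-set admits a monochromatic $(m,\F,c)$-set. If the $F_j$ consist of homomorphisms, then the $H_i$ can be taken to consist of homomorphisms.
\end{theorem}

\section{Lifting idempotent ultrafilters}\label{sec_proof}

\subsection{Proof of Theorem \ref{thm_lift}}
Fix idempotents $q\in\beta H$ and $p\in\beta G$. For a set $S$ of maps $H\to G$, let
\[
K(S)=\{r\in\beta(H\times G):\ \pi(r)=q\text{ and }e_f(r)=p\text{ for all }f\in S\}.
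\]
These sets are closed, and $K(\emptyset)\ne\emptyset$ because $\pi$ is onto.

\begin{lemma}\label{lem_semigroup}
If $S$ is licit, then $K(S)$ is closed under addition.
\end{lemma}

\begin{proof}
Let $r,r'\in K(S)$. Then $\pi(r+r')=q+q=q$. For $f\in S$ and for $w=(y,x)$ and $w'$ in $H\times G$, we have
\[
e_f(w+w')=e_f(w)+e_{f_y}(w').
\]
Let $w'\to r'$. Since $f_y\in S$, we get $e_f(w+r')=e_f(w)+p$. Now let $w\to r$, to get $e_f(r+r')=p+p=p$.
\end{proof}

\begin{lemma}\label{lem_step}
Suppose that $p$ is minimal, $S$ is licit and $K(S)\neq\emptyset$. Then $K(S\cup\{g\})\ne\emptyset$ for every $g\in\Hom(H,G)$.
\end{lemma}

\begin{proof}
Since $e_g$ is a homomorphism, Lemma \ref{lem_semigroup} shows that $L=e_g(K(S))$ is a nonempty closed subsemigroup of $\beta G$. We must show that $p\in L$.

Given $r\in K(S)$, add $p$ to its second coordinate on either side:
\[
r_1=\lim_{a\to p}\ \lim_{(y,x)\to r}(y,a+x),\qquad r_2=\lim_{(y,x)\to r}\ \lim_{a\to p}\,(y,x+a).
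\]
Then $\pi(r_1)=\pi(r_2)=q$, and for every map $f:H\to G$,
\[
e_f(r_1)=p+e_f(r),\qquad e_f(r_2)=e_f(r)+p .
\]
Taking $f\in S$ shows that $r_1,r_2\in K(S)$. Taking $f=g$ then shows that $p+L\subset L$ and $L+p\subset L$.

It follows that $L+p$ is a closed subsemigroup of $L$. Let $u$ be an idempotent in it, so that $u+p=u$, and put $v=p+u\in L$. Then $v+v=p+u+u=v$ and $p+v=v+p=v$. By minimality, $p=v\in L$.
\end{proof}

\begin{lemma}\label{lem_order}
If $H$ and $G$ are abelian groups, then $\PP_d$ has a well-ordering $\prec$ such that $\{f-g:f\prec g\}$ is licit for every $g\in\PP_d$.
\end{lemma}

\begin{proof}
Well-order each of the quotients $\PP_d/\PP_k$, $0\le k<d$, in any way. Order the elements $f\in\PP_d$ lexicographically by the tuples
\[
(f+\PP_{d-1},\ f+\PP_{d-2},\ \dots,\ f+\PP_0).
\]
The tuples have fixed finite length and determine $f$, so this is a well-ordering.

Suppose that $g+h\prec g$, and let $k$ satisfy $h\in\PP_{k+1}\setminus\PP_k$. The tuples of $g+h$ and $g$ first differ in the entry modulo $\PP_k$. By \eqref{eq_shift}, the tuples of $g+h_y$ and $g+h$ agree up to and including that entry. Hence $g+h_y\prec g$ for all $y\in H$.
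\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_lift}]
Well-order $\Gamma$, arbitrarily if $\Gamma=\Hom(H,G)$ and by Lemma \ref{lem_order} if $\Gamma=\PP_d$. We show by transfinite induction that $K(\{f:f\preceq g\})\ne\emptyset$ for every $g\in\Gamma$.

Assume this for all predecessors of $g$, and put $S=\{f:f\prec g\}$. The set $K(S)$ is either $K(\emptyset)$ or the intersection of a chain of nonempty compact sets, so it is nonempty. If $\Gamma=\Hom(H,G)$, Lemma \ref{lem_step} completes the step.

If $\Gamma=\PP_d$, consider the bijection $\tau(y,x)=(y,x+g(y))$. It satisfies $\pi\circ\tau=\pi$ and $e_{f-g}\circ\tau=e_f$. Therefore it maps $K(T)$ onto $K(T-g)$ for every set of maps $T$, where $T-g=\{f-g:f\in T\}$. So $K(S-g)\ne\emptyset$, and $S-g$ is licit by Lemma \ref{lem_order}. Lemma \ref{lem_step}, applied to the zero homomorphism, gives $K\big((S-g)\cup\{0\}\big)\ne\emptyset$. Applying $\tau^{-1}$, we get $K(S\cup\{g\})\neq\emptyset$, which completes the step.

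By compactness, $K(\Gamma)\ne\emptyset$. Since $\Gamma$ is licit, $K(\Gamma)$ is a closed subsemigroup, and Ellis's lemma provides $r$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}
The endomorphism $c$ is dealt with by a standard observation.

\begin{lemma}\label{lem_index}
Let $\phi:X\to Y$ be a homomorphism of abelian groups whose image has finite index. Every idempotent $u\in\beta Y$ is the image under $\phi$ of an idempotent in $\beta X$.
\end{lemma}

\begin{proof}
The image of $u$ in the finite group $Y/\phi(X)$ is idempotent, hence zero. So $\phi(X)\in u$, and $\{v\in\beta X:\phi(v)=u\}$ is a nonempty closed subsemigroup. Apply Ellis's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $p$ be a minimal idempotent with $A\in p$. We choose idempotents $q_j\in\beta(G^{j+1})$ for $j=0,\dots,m$, beginning with an idempotent $q_0$ such that $c(q_0)=p$. Given $q_{j-1}$, apply Theorem \ref{thm_lift} with $H=G^j$, $q=q_{j-1}$ and $\Gamma\supset F_j$. It yields an idempotent $r\in\beta(G^j\times G)$. Let $q_j$ be an idempotent with $(\id\times c)(q_j)=r$. These choices are trivial in case (1), and are possible by Lemma \ref{lem_index} in case (2).

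Deleting the last coordinate sends $q_j$ to $\pi(r)=q_{j-1}$. For $f\in F_j$, the map
\[
(s_0,\dots,s_j)\mapsto f(s_0,\dots,s_{j-1})+c(s_j)
\]
is $e_f\circ(\id\times c)$, so it sends $q_j$ to $p$. Consequently each of the finitely many maps $G^{m+1}\to G$ that define $D(m,\F,c;{\bf s})$ sends $q_m$ to $p$. Intersecting the preimages of $A$ under these maps gives
\[
\{{\bf s}:D(m,\F,c;{\bf s})\subset A\}\in q_m .
\]

For the last assertion we may assume that $G$ has an identity $0$. Then $\beta G$ has a nonempty closed subsemigroup that misses $0$. Indeed, take $\beta G\setminus G$ if $G$ is an infinite group, and the closure of the set of non-invertible elements if $G$ is not a group. So there is an idempotent $v\neq0$. Since $v+0=0+v=v$, the idempotent $0$ is not minimal, and hence $A\setminus\{0\}\in p$. Apply the first assertion to $A\setminus\{0\}$, with the zero map added to each $F_j$. Then $c(s_j)\ne0$, and so $s_j\ne0$, for all $j$.
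\end{proof}

\subsection{Related statements}
The proof of the main theorem is now complete. We record how two other results of \cite{BJM} follow. The first is the polynomial central sets theorem (Theorem 3.8 there, for central sets), which contains the IP polynomial van der Waerden theorem.

\begin{corollary}
Let $A$ be central in an abelian group $G$, let $F\subset\PP(G^j,G)$ be finite, and let $y_1,y_2,\ldots\in G^j$. There are $x_1,x_2,\ldots\in G$ and finite nonempty sets $\alpha_k\subset\N$, with $\max\alpha_k<\min\alpha_{k+1}$, such that
\[
\sum_{k\in\gamma}x_k+f\Big(\sum_{k\in\gamma}\sum_{i\in\alpha_k}y_i\Big)\in A
\]
for all $f\in F$ and all finite nonempty $\gamma\subset\N$.
\end{corollary}

\begin{proof}
Let $H$ be the free abelian group on $b_1,b_2,\dots$, and let $\phi:H\to G^j$ be the homomorphism with $\phi(b_i)=y_i$. Let $B_k$ be the set of finite sums of $(b_i)_{i>k}$, for $k\ge0$. By \cite[Lemma 5.11]{HS}, some idempotent $q$ contains every $B_k$. For large $d$, Theorem \ref{thm_lift} gives an idempotent $r$ that contains $E=\bigcap_{f\in F}e_{f\circ\phi}^{-1}(A)$ and every $B_k\times G$. Construct an IP-set in $E$, choosing its first generator in $B_0\times G$ and each later generator $\big(\sum_{i\in\alpha_k}b_i,x_k\big)$ in $B_{\max\alpha_{k-1}}\times G$.
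\end{proof}

A set $A\subset\Z^n$ is a \textbf{$D$-set} if it belongs to an idempotent $p$ all of whose members have positive upper Banach density. For these sets we use the same density theorem as \cite{BJM}, and we do not simplify it. It is the theorem of Bergelson and McCutcheon \cite[Theorem 0.10]{BM}, which states the following. If $A'\subset\Z^n$ has positive upper Banach density, $F\subset\PP(\Z^{nj},\Z^n)$ is finite, and $B\subset\Z^{nj}$ contains an IP-set with distinct generators, then there is $(y,x)\in B\times\Z^n$ with $x+f(y)\in A'$ for all $f\in F$.

\begin{corollary}[{\cite[Theorem 3.6]{BJM}}]
For $G=\Z^n$, case (2) of Theorem \ref{thm_main} holds for every $D$-set $A$.
\end{corollary}

\begin{proof}
Let $p\ni A$ be as in the definition of a $D$-set, and let $q\in\beta(\Z^{nj})$ be a nonprincipal idempotent. By the theorem just quoted, the sets $\pi^{-1}(B)$ and $e_f^{-1}(A')$, for $B\in q$, $A'\in p$ and $f\in\PP_d$, have the finite intersection property. So $K(\PP_d)\ne\emptyset$, and by Lemma \ref{lem_semigroup} it contains an idempotent. Use this in place of Theorem \ref{thm_lift} in the proof of Theorem \ref{thm_main}. Since $p$ is nonprincipal, so is each $q_j$, and $A\setminus\{0\}\in p$.
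\end{proof}

\section{Proof of Theorem \ref{thm_finite}}\label{sec_finite}

The idea is to apply Theorem \ref{thm_main} in a group of polynomials, and then to evaluate.

\begin{proof}[Proof of Theorem \ref{thm_finite}]
We may assume that each $F_j$ contains the zero map. By Newton's interpolation formula, the members of $F_j$ are given by polynomials with rational coefficients. The map $c$ is an integer matrix that is invertible over $\Q$.

Let $X_0,X_1,\dots$ be disjoint $n$-tuples of indeterminates. Let $V$ be the additive group of $n$-tuples of rational polynomials in these indeterminates with no constant term. If the $F_j$ consist of homomorphisms, use only linear forms. By substitution, each $f\in F_j$ defines an element of $\PP(V^j,V)$, and $c$ defines an automorphism of $V$. So $(m,\F,c)$ is a shape in $V$ satisfying condition (2).

Let $W\subset V$ consist of $X_0$ and all elements of the form
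\[
X_i+h(X_0,\dots,X_{i-1}),\qquad i\geq1 .
\]
For each $v\in V$ we have $v+X_i\in W$ for all large $i$. Hence, if $u\in\beta V$ is a cluster point of the sequence $(X_i)$, every ultrafilter in the left ideal $\beta V+u$ contains $W$. Thus $W$ is central. By Theorem \ref{thm_main}, every $\ell$-coloring of $W$ admits a monochromatic set $D(m,\F,c;\boldsymbol\sigma)$ with $\boldsymbol\sigma\in V^{m+1}$. By the compactness of $\{1,\dots,\ell\}^W$, some finite set $\Phi\subset W$ has the same property.

Choose $M\geq1$ so that $\Phi$ involves only $X_0,\dots,X_M$. Since there are no constant terms, we can choose $N\in\N$ so that $c^{-1}\phi(NX_0,\dots,NX_M)$ has integer coefficients for all $\phi\in\Phi$. The same is then true of $\phi(NX_0,\dots,NX_M)$. For ${\bf k}\in\{0,\dots,|\Phi|\}^M$ and ${\bf t}\in G^{M+1}$, put
\[
T_{\bf k}({\bf t})=N\cdot(t_0,\ t_1+k_1t_0,\ \dots,\ t_M+k_Mt_0).
\]
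If $\phi=X_i+h\in\Phi$ with $i\ge1$, then
\begin{equation}\label{eq_eval}
\phi(T_{\bf k}({\bf t}))=Nt_i+\big[Nk_it_0+h(T_{\bf k}({\bf t}))\big].
\end{equation}
The bracket is an integer polynomial in $t_0,\dots,t_{i-1}$ that vanishes at $0$. Let $H_i$ be the finite set of all such brackets, as $\phi$ and ${\bf k}$ vary, and let $C$ be multiplication by $N$. Evaluation at any $T_{\bf k}({\bf t})$ then maps $\Phi$ into $D(M,\vH,C;{\bf t})$.

Now fix ${\bf t}$ with $t_0\ne0$, and an $\ell$-coloring of $D(M,\vH,C;{\bf t})$. Once $k_1,\dots,k_{i-1}$ are chosen, each expression \eqref{eq_eval} vanishes for at most one value of $k_i$. So we can choose ${\bf k}$ such that no $\phi\in\Phi$ vanishes at $T_{\bf k}({\bf t})$. Give each $\phi\in\Phi$ the color of $\phi(T_{\bf k}({\bf t}))$, and take a monochromatic set $D(m,\F,c;\boldsymbol\sigma)\subset\Phi$.

Put $s_j=\sigma_j(T_{\bf k}({\bf t}))$. Since $c(\sigma_j)\in\Phi$, the vector $s_j$ is integral by the choice of $N$, and nonzero by the choice of ${\bf k}$. Evaluation commutes with $c$ and with each $f\in F_j$. Therefore $D(m,\F,c;{\bf s})$ is a monochromatic subset of $D(M,\vH,C;{\bf t})$.
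\end{proof}

\begin{remark}
For homomorphisms, \cite[Theorem 3.14]{BJM} formulates a statement of this type in general commutative semigroups. We have treated only $\Z^n$ in this section. The countability-free Theorem \ref{thm_main} is proved in full above, but the results of \cite{BJM} on general cliques and on $\Lambda$-systems are outside the scope of this paper.
\end{remark}

\begin{thebibliography}{99}

\bibitem{PET} V. Bergelson, \textit{Weakly mixing PET}, Ergodic Theory Dynam. Systems 7 (1987), 337--349.

\bibitem{BBH} V. Bergelson, A. Blass and N. Hindman, \textit{Partition theorems for spaces of variable words}, Proc. London Math. Soc. (3) 68 (1994), 449--476.

\bibitem{BFHK} V. Bergelson, H. Furstenberg, N. Hindman and Y. Katznelson, \textit{An algebraic proof of van der Waerden's theorem}, Enseign. Math. (2) 35 (1989), 209--215.

\bibitem{BJM} V. Bergelson, J. H. Johnson Jr. and J. Moreira, \textit{New polynomial and multidimensional extensions of classical partition results}, J. Combin. Theory Ser. A 147 (2017), 119--154. Numbering follows arXiv:1501.02408.

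\bibitem{BL96} V. Bergelson and A. Leibman, \textit{Polynomial extensions of van der Waerden's and Szemer\'edi's theorems}, J. Amer. Math. Soc. 9 (1996), 725--753.

\bibitem{BL99} V. Bergelson and A. Leibman, \textit{Set-polynomials and polynomial extension of the Hales--Jewett theorem}, Ann. of Math. (2) 150 (1999), 33--75.

\bibitem{BM} V. Bergelson and R. McCutcheon, \textit{An ergodic IP polynomial Szemer\'edi theorem}, Mem. Amer. Math. Soc. 146 (2000), no. 695.

\bibitem{Blass} A. Blass, \textit{Ultrafilters: where topological dynamics $=$ algebra $=$ combinatorics}, Topology Proc. 18 (1993), 33--56.

\bibitem{Deuber} W. Deuber, \textit{Partitionen und lineare Gleichungssysteme}, Math. Z. 133 (1973), 109--123.

\bibitem{DiNasso} M. Di Nasso, \textit{A new ultrafilter proof of Van der Waerden's theorem}, arXiv:2603.04043 (2026).

\bibitem{Furstenberg} H. Furstenberg, \textit{Recurrence in Ergodic Theory and Combinatorial Number Theory}, Princeton University Press, 1981.

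\bibitem{GLP} S. Goswami, L. Luperi Baglini and S. K. Patra, \textit{Polynomial extension of the Stronger Central Sets Theorem}, arXiv:2209.10253 (2022).

\bibitem{Hindman} N. Hindman, \textit{Problems and new results in the algebra of $\beta S$ and its application to Ramsey theory}, in Unusual Applications of Number Theory, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. 64, Amer. Math. Soc., 2004.

\bibitem{HS} N. Hindman and D. Strauss, \textit{Algebra in the Stone--\v{C}ech Compactification}, 2nd ed., de Gruyter, 2012.

\bibitem{JT} J. Jafari and M. A. Tootkaboni, \textit{An algebraic proof of the polynomial version of van der Waerden's theorem}, arXiv:2508.06090 (2025).

\bibitem{JR} J. H. Johnson Jr. and F. K. Richter, \textit{Revisiting the nilpotent polynomial Hales--Jewett theorem}, arXiv:1607.05320 (2016).

\bibitem{Koppelberg} S. Koppelberg, \textit{The Hales--Jewett theorem via retractions}, Topology Proc. 28 (2004), 595--601.

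\bibitem{McC} R. McCutcheon, \textit{An infinitary polynomial van der Waerden theorem}, J. Combin. Theory Ser. A 86 (1999), 214--231.

\bibitem{Rado} R. Rado, \textit{Studien zur Kombinatorik}, Math. Z. 36 (1933), 424--470.

\bibitem{Walters} M. Walters, \textit{Combinatorial proofs of the polynomial van der Waerden theorem and the polynomial Hales--Jewett theorem}, J. London Math. Soc. (2) 61 (2000), 1--12.

\end{thebibliography}

\end{document}
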